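\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathbf D}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Plog}{\mathbf{Perf}^{\log}}
\newcommand{\Log}{\mathbf{Log}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\rt}[1]{\sqrt[\infty]{#1}}
\newcommand{\rr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
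\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{cov}[thm]{Convention}
\title{Almost perfect complexes and logarithmic Hochschild homology and cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We attach a small rigid tensor dg category to every log smooth variety over a field. Its objects are the almost perfect complexes on the infinite root stack. We prove that the ordinary Hochschild homology and the ordinary Hochschild cohomology of this one category are the logarithmic Hochschild homology and cohomology of the variety. The category involves no choice of chart, is functorial, satisfies \'etale descent, and is invariant under log blow-ups. For log smooth varieties, this solves a problem stated by Gyenge, Hablicsek and Herr.
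\end{abstract}

\tableofcontents

\section{Introduction}
The Hochschild homology and cohomology of a smooth variety are invariants of its dg category of perfect complexes. Their logarithmic versions, studied by Olsson \cite{Ols2}, Hablicsek--Herr--Leonardi \cite{HHL} and, for homology, Binda--Lundemo--Park--{\O}stv{\ae}r \cite{BLPO}, are defined by modifying the diagonal, with no category behind them. This article supplies the category.

There are two parts. In the first, we define almost perfect complexes and show how to approximate them along one boundary divisor at a time. In the second, we use these approximations to compute Hochschild invariants.

\subsection{Logarithmic Hochschild homology and cohomology}
Fix a field $k$ of any characteristic. A \emph{log smooth variety} is a fine saturated log scheme $X$ which is separated, of finite type and log smooth over $k$, where $k$ has the trivial log structure. The basic examples are the \emph{snc pairs} $(X,D)$. Here $X$ is smooth and $D=D_1+\dots+D_r$ is a sum of smooth divisors meeting transversally. We allow the $D_i$ to be empty or disconnected.

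The log structure of $X$ is classified by a smooth map to Olsson's stack $\Log$ \cite{Ols1}. Let $\cH_X$ be the structure sheaf of the derived self-intersection of the diagonal $\delta:X\to X\times_{\Log}X$. One defines
$$\HH_*^{\log}(X):=\RG(X,\cH_X),\qquad \HH^*_{\log}(X):=\Hom_X(\cH_X,\OO_X).$$
Nothing changes if $\Log$ is replaced by a stack \'etale over it, such as an Artin fan of $X$, so these are the invariants of \cite{HHL,GHH}. The map $\delta$ is a section of a smooth morphism, with conormal bundle $\Omega^{1,\log}_X$. Hence $\cH_X$ is perfect and its $p$-th homology sheaf is $\Omega^{p,\log}_X$. In characteristic zero one has $\cH_X\simeq\bigoplus_p\Omega^{p,\log}_X[p]$ \cite[Theorem B]{HHL}.

Gyenge, Hablicsek and Herr \cite[Introduction]{GHH} describe as a central open problem ``the construction of a suitable dg category of log coherent sheaves whose categorical invariants are logarithmic Hochschild homology and cohomology''. We take this to ask for a small dg category, canonically attached to $X$ and equal to $\Perf(X)$ for the trivial log structure, whose usual Hochschild homology and cohomology are the two complexes above.

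\subsection{Categories attached to log schemes}
\subsubsection{Root stacks and log modifications}
The first candidate is the category of parabolic perfect complexes, that is, of perfect complexes on the infinite root stack $\rt X$ \cite{TV,SST}. One can also allow log modifications, as in the theory of logarithmic coherent sheaves of \cite{DHKMS}. But perfect complexes on such covers already give the wrong answer for curves.

\begin{exmp}
Let $X=(\mathbb P^1,0+\infty)$. Then $\HH^{\log}_*(X)$ has homology $k$ in degrees $0$ and $1$, and nothing else. Every finite root stack of $X$ has a full exceptional collection, so the Hochschild homology of $\Perf(\rt X)$ lies in degree $0$. Moreover, no smooth and proper dg category can have the required homology, since for such categories $\HH_1$ and $\HH_{-1}$ are dual \cite{Shk}.
\end{exmp}

\subsubsection{Vaintrob's category}
The closest earlier work is that of Vaintrob \cite{Vai}. Over an algebraically closed field of characteristic zero, he introduces almost quasi-coherent sheaves on $\rt X$. He proves that their derived category is invariant under toroidal modifications, and that the Hochschild homology theory he attaches to this large tensor category gives log forms. Hochschild cohomology is left there for future work. See also Kuwagaki--Zhang \cite{KZ} for the toric case. For a complete toric variety, Vaintrob's derived category is that of all sheaves on a real torus. This is not compactly generated, so it is not the category of modules over a small dg category.

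\subsubsection{Correspondences and bimodules}
For smooth proper pairs with a smooth boundary divisor, \cite{GHH} avoids the missing category by building a bicategory of correspondences. In the affine setting, van der Horst and Lundemo \cite{vdHL} define log Hochschild cohomology by means of a log enveloping algebra. Lundemo \cite{Lun} compares the residue sequences of log topological Hochschild homology with localization sequences.

\subsection{Almost perfect complexes}
The ideal $\m$ of the reduced boundary of $\rt X$ is flat and idempotent. Let $\cA(X)$ be the category of complexes $M$ on $\rt X$ with $\m\otimes M\simeq M$. It is symmetric monoidal with unit $\m$, and is the derived form of Vaintrob's category. We take its dualizable objects rather than its compact ones.

\begin{defn}[Definition \ref{def:main}]
The category $\Plog(X)$ of \emph{almost perfect complexes} is the full subcategory of dualizable objects of $\cA(X)$.
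\end{defn}

\begin{thm}[Propositions \ref{prop:basic} and \ref{prop:blowup}, Theorems \ref{thm:coh} and \ref{thm:hom}]\label{thm:main}
Let $X$ be a log smooth variety over a field $k$. Then $\Plog(X)$ is an essentially small, idempotent complete, rigid symmetric monoidal dg category, with the following properties.
\begin{enumerate}
\item There are equivalences
$$\HH_*(\Plog(X))\simeq\HH_*^{\log}(X),\qquad \HH^*(\Plog(X))\simeq\HH^*_{\log}(X).$$
\item It is contravariantly functorial for all morphisms of log smooth varieties, and satisfies strict \'etale descent.
\item A log blow-up $X'\to X$ induces an equivalence $\Plog(X)\simeq\Plog(X')$.
\item It contains $\Perf(X)$ and $\Perf(\rt X)$ as full tensor subcategories. It equals $\Perf(X)$ if the log structure is trivial.
\end{enumerate}
\end{thm}

\begin{cor}
If $k$ has characteristic zero, then
$$\HH_n(\Plog(X))\simeq\bigoplus_{p-q=n}H^q(X,\Omega_X^{p,\log}),\qquad
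\HH^n(\Plog(X))\simeq\bigoplus_{p+q=n}H^q(X,\wedge^pT_X^{\log}).$$
\end{cor}

The two halves of (1) constrain the category in opposite directions. For cohomology, it must remain a full subcategory of $\cA(X)$ in which parabolic perfect complexes are dense. For homology, it must be large enough that the twisted sectors of the root stack disappear and the classes $d\log x$ appear. Dualizability achieves both, because an infinite sum of parabolic sheaves is dualizable when the summands live on shorter and shorter intervals of weights. This permits an Eilenberg swindle along the boundary.

Several ideas come from elsewhere. Almost perfect complexes are a derived version of the almost finitely generated projective modules of Gabber--Ramero \cite{GR}, and resemble q-tame persistence modules \cite{CCS}. The swindle is in the spirit of vanishing results of Berkouk \cite{Ber} for additive invariants in persistence, and of Efimov \cite{Efi1} for sheaves on the line with non-negative microsupport. Passing to dualizable objects is a small-category counterpart of rigidification, as used in \cite{Efi2}. Propositions \ref{prop:blowup} and \ref{prop:H} are forms of Vaintrob's two theorems; we include proofs valid over any field.

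\subsection{Outline}
In Section \ref{sec:def}, we define $\Plog(X)$ and prove parts (2)--(4) of Theorem \ref{thm:main}.

In Section \ref{sec:snc}, we study snc pairs. The main result is the approximation statement, Proposition \ref{prop:approx}.

In Section \ref{sec:loc}, we determine how localizing invariants change when a boundary component is added.

In Section \ref{sec:HH}, we compute Hochschild cohomology and homology, and finish the proof.

\begin{cov}
We regard dg categories as $k$-linear stable $\infty$-categories. All functors are $k$-linear and derived, and $\Hom$ denotes the complex of maps. We write $\D(-)$ for the derived category of quasi-coherent complexes. We use that a map vanishes in a Verdier quotient $\cC/\cF$ if and only if it factors through an object of $\cF$.
\end{cov}

\section{Almost perfect complexes on infinite root stacks}\label{sec:def}
This section contains the definition and the formal properties of our category. Throughout, $X$ is a log smooth variety and $U\subset X$ is the open subset where the log structure is trivial.

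\subsection{Definitions and basic properties}
Let $P$ be a fine saturated monoid such that $\Lambda=P^{\rm gp}$ is torsion free. Let $P_\Q\subset\Lambda_\Q$ be the cone spanned by $P$, and let $P^\circ$ be the interior of this cone. Put
$$\Theta_P=[\Spec k[P]/\Spec k[\Lambda]],\qquad\Theta_P^\infty=[\Spec k[P_\Q]/\Spec k[\Lambda_\Q]].$$
Then $\D(\Theta_P^\infty)$ is the category of $\Lambda_\Q$-graded $k[P_\Q]$-modules. Equivalently, it is $\Fun(\Lambda_\Q,\D(k))$ with Day convolution, where $u\le v$ means $v-u\in P_\Q$. An upward closed subset $S\subset\Lambda_\Q$ defines an object $k[S]$. For $a\in\Lambda_\Q$ we have the line bundle $\OO(a)=k[P_\Q-a]$.

\'Etale locally, $X$ has a smooth strict map to some $\Theta_P$. The infinite root stack $\pi:\rt X\to X$ is then $X\times_{\Theta_P}\Theta_P^\infty$ \cite[Section 3]{TV}. Let $\m\subset\OO_{\rt X}$ be the pullback of $k[P^\circ]$. It is generated by the ideals of the reduced complements of $U$ in the finite root stacks, so it is independent of the chart. For any $q\in P^\circ$ we have
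\begin{equation}\label{eq:m}
\m=\colim_n\OO(-q/n).
\end{equation}
Thus $\m$ is flat and $\m\otimes\m\simeq\m$.

\begin{defn}\label{def:main}
Let $\cA(X)\subset\D(\rt X)$ be the full subcategory of those $M$ for which $\m\otimes M\to M$ is an equivalence. Let $\Plog(X)\subset\cA(X)$ be the full subcategory of dualizable objects. An object of $\cA(X)$ is \emph{finite} if it has the form $\m\otimes F$ with $F\in\Perf(\rt X)$.
\end{defn}

The category $\cA(X)$ is presentably symmetric monoidal with unit $\m$. The functor $\m\otimes-:\D(\rt X)\to\cA(X)$ is symmetric monoidal and right adjoint to the inclusion. In particular, finite objects are dualizable. The unit is $\kappa$-compact for some regular cardinal $\kappa$, and then so is every dualizable object. Hence $\Plog(X)$ is essentially small. It is stable, idempotent complete and rigid.

\begin{prop}\label{prop:basic}
Parts (2) and (4) of Theorem \ref{thm:main} hold. In particular, the finite objects form a thick subcategory of $\cA(X)$.
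\end{prop}
\begin{proof}
For $f:X\to Y$, consider the functor $M\mapsto\m_X\otimes f^*M$. Locally $f^*\m_Y=\colim_n\OO(-q'/n)$ for some $q'\in P_\Q$. Since $q+q'\in P^\circ$ for $q\in P^\circ$, formula \eqref{eq:m} gives $\m_X\otimes f^*\m_Y\simeq\m_X$. So $f^*$ descends to a symmetric monoidal functor between the localizations $\cA(Y)$ and $\cA(X)$, and it preserves dualizable objects. Descent holds for $\D(\rt X)$, the condition defining $\cA(X)$ is local, and passing to dualizable objects commutes with limits. This proves (2).

The functor $\pi^*$ is fully faithful on perfect complexes because $\pi_*\OO=\OO$. For $\m\otimes-$, it suffices to prove $\Hom(\OO,F)\simeq\Hom(\m,F)$ for $F\in\Perf(\rt X)$. We may assume that $X$ is affine with a chart. Then the $\OO(a)$ generate $\Perf(\rt X)$, so let $F=\OO(a)$. We have $\Hom(\m,F)=\lim_n\RG(\OO(a+q/n))$, and $\pi_*\OO(b)$ is the pullback of $k[\Lambda\cap(P_\Q-b)]$. The cone $P_\Q$ is defined by finitely many integral inequalities. Therefore
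$$\Lambda\cap(P_\Q-a-q/n)=\Lambda\cap(P_\Q-a)\quad\text{for }n\gg0,$$
which proves the claim. If the log structure is trivial, then $\rt X=X$ and $\m=\OO_X$.
\end{proof}

\subsection{Log blow-ups}
The following lemma controls both log blow-ups and the diagonal.

\begin{lem}\label{lem:convex}
Let $Q,Q'\subset\Lambda_\Q$ be rational polyhedral cones containing $P_\Q$. Then multiplication gives an equivalence
$$k[Q^\circ]\otimes_{k[P_\Q]}k[Q'^\circ]\simeq k[(Q+Q')^\circ].$$
Moreover $k[Q^\circ]=k[P^\circ]\otimes_{k[P_\Q]}k[Q]$. Thus $k[Q]$ becomes an idempotent algebra after tensoring with $k[P^\circ]$.
\end{lem}
\begin{proof}
The second formula follows from \eqref{eq:m}, since $P^\circ\subset Q^\circ$. For the first, write $k[Q^\circ]$ as the colimit of the free modules $k[u+P_\Q]$ over $u\in(Q^\circ)^{\rm op}$. The tensor product in degree $z$ is then the complex of chains on the preordered set
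$$C=Q^\circ\cap(z-Q'^\circ).$$
This set is nonempty exactly when $z\in(Q+Q')^\circ$. We show that its nerve is then contractible.

Let $S\subset C$ be finite, and fix $u_0\in C$ and $q\in P^\circ$. For rational $t\in[0,1]$, the map $h_t(u)=(1-t)u+tu_0$ from $S$ to $C$ preserves the order. The set $C$ consists of the rational points of an open convex set. By compactness, there is a rational $\epsilon>0$ such that $h_t+\epsilon q$ maps $S$ into $C$ for all $t$. When $|t-t'|$ is small enough, we have $h_t\le h_t+\epsilon q\ge h_{t'}$, so $h_t$ and $h_{t'}$ are homotopic. Hence the inclusion $h_0$ is homotopic to the constant map $h_1$. As $S$ is arbitrary, $C$ is contractible.
\end{proof}

\begin{prop}[cf.\ \cite{Vai,KZ}]\label{prop:blowup}
A log blow-up $X'\to X$ induces a symmetric monoidal equivalence $\cA(X)\simeq\cA(X')$, and hence an equivalence $\Plog(X)\simeq\Plog(X')$.
\end{prop}
\begin{proof}
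By descent, we may assume that $X'$ is pulled back from a subdivision of the dual cone of a chart $P$. It has a finite open cover by $X_i=X\times_{\Theta_P}\Theta_{Q_i}$, where $P\subset Q_i\subset\Lambda$. For a nonempty set $I$ of indices, the intersection $X_I$ corresponds to the cone $Q_I=\sum_{i\in I}(Q_i)_\Q$.

The map $\rt{X_I}\to\rt X$ is affine and is defined by the pullback of $k[Q_I]$. So $\cA(X_I)$ is the category of modules in $\cA(X)$ over the pullback $B_I$ of $k[Q_I^\circ]$. Lemma \ref{lem:convex} gives $B_I\otimes B_J\simeq B_{I\cup J}$. We also have $k[P_\Q]\simeq\lim_Ik[Q_I]$: in degrees lying in $\frac1n\Lambda$, this says that a proper birational toric morphism $g$ satisfies $g_*\OO=\OO$. Hence $\m\simeq\lim_IB_I$.

It follows that $M\simeq\lim_I(M\otimes B_I)$ for $M\in\cA(X)$. Conversely, a compatible family $(M_I)$ of $B_I$-modules satisfies $B_i\otimes\lim_IM_I\simeq\lim_IM_{I\cup\{i\}}\simeq M_i$. Therefore $\cA(X)\simeq\lim_I\cA(X_I)=\cA(X')$.
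\end{proof}

\section{Approximation on normal crossings pairs}\label{sec:snc}
In this section, $(X,D)$ is an snc pair. We abbreviate $\cA=\cA(X,D)$ and $\cP=\Plog(X,D)$. Write $\Theta=[\mathbb A^1/\mathbb G_m]$ and $\Theta_\infty=\Theta^\infty_{\mathbb N}$. The divisors define a smooth map $X\to\Theta^r$, and
$$\rt X=X\times_{\Theta^r}\Theta_\infty^r,\qquad\D(\rt X)\simeq\D(X)\otimes_{\D(\Theta^r)}\D(\Theta_\infty^r).$$
The second formula is clear for affine $X$ and follows in general by Zariski descent. For a $\Q$-linear combination $A$ of the $D_i$, we write $M(A)=M\otimes\OO(A)$. The objects $(\pi^*F)(A)$ with $F\in\Perf(X)$ are compact generators, so $\D(\rt X)=\mathrm{Ind}\,\Perf(\rt X)$.

\subsection{A criterion for dualizability}
For $A\ge0$ there is a natural map $\tau_A:M(-A)\to M$. We use the same name for its twists, and say that $M$ is \emph{killed by} $A$ if $\tau_A$ is null. We need three elementary facts.
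\begin{itemize}
\item The cofiber of $\tau_A$ is killed by $A$, since it is the tensor product of $M$ with the sheaf $\OO/\OO(-A)$.
\item An extension of objects killed by $A$ and $A'$ is killed by $A+A'$.
\item A direct sum of objects killed by $A$ is killed by $A$. By the telescope sequence, a sequential colimit of such objects is killed by $2A$.
\end{itemize}
All numerical parameters below are rational.

\begin{lem}\label{lem:crit}
An object $M\in\cA$ is dualizable if and only if, for every $\epsilon>0$, the map $\tau_{\epsilon D}:M(-\epsilon D)\to M$ factors through a finite object.
\end{lem}
\begin{proof}
Suppose that $M$ is dualizable. Write $M$ as a filtered colimit of perfect complexes $F_\alpha$ in $\D(\rt X)$. By compactness, the composite $\OO(-\epsilon D)\to\m\to M\otimes M^\vee$ with the coevaluation lifts to some $F_\alpha\otimes M^\vee$. By the triangle identity, the resulting map
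$$M(-\epsilon D)\rr F_\alpha\otimes M^\vee\otimes M\rr F_\alpha\otimes\m\rr M$$
is $\tau_{\epsilon D}$.

Conversely, let $C(M,N)$ be the cofiber of $\underline{\Hom}(M,\m)\otimes N\to\underline{\Hom}(M,N)$, with internal Hom formed in $\cA$. As a functor of $M$, it vanishes on finite objects and carries $\tau_{\epsilon D}$ to $\tau_{\epsilon D}$. So if $M$ satisfies the condition, then $C(M,N)$ is killed by every $\epsilon D$. By \eqref{eq:m}, we get $C(M,N)=\m\otimes C(M,N)=0$ for all $N$. Thus $M$ is dualizable.
\end{proof}

\subsection{Reparametrizing the weights}
Assume $r\ge1$, and put $Z=D_1$ and $D'=D-Z$. We write $(Z,D')$ for the snc pair $(Z,D'|_Z)$. We have $\D(\Theta)=\Fun(\Z,\D(k))$ and $\D(\Theta_\infty)=\Fun(\Q,\D(k))$. Let $\cT\subset\Fun(\Q,\D(k))$ consist of the functors with $N(s)\simeq\colim_{t<s}N(t)$. For an interval $I$, let $k_I$ be the functor equal to $k$ on $I$ and to zero elsewhere. Then $\cT$ is the tensor ideal generated by $k_{(0,\infty)}$, and therefore
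\begin{equation}\label{eq:split}
\cA\simeq\cA(X,D')\otimes_{\D(\Theta)}\cT.
\end{equation}
Here $\D(\Theta)$ acts through the map $X\to\Theta$ classifying $Z$. The finite objects of $\cA$ are generated, as a thick subcategory, by the objects $V\boxtimes k_{(a,\infty)}$ with $V\in\cA(X,D')$ finite and $a\in\Q$.

For $s\in\Q$, restriction to $s+\Z$ is a $\D(\Theta)$-linear functor $\cT\to\D(\Theta)$. Its base change is a colimit-preserving functor
$$\cA\rr\cA(X,D'),\qquad M\mapsto M_s.$$
Geometrically, $M_s$ is the pushforward of $M(sZ)$ to the root stack along $D'$. These functors are jointly conservative and preserve finite objects. There are transition maps $M_s\to M_t$ for $s\le t$, and
$$M_{s+1}=M_s(Z),\qquad M(aZ)_s=M_{s+a}.$$
We say that $M$ is \emph{constant} on an interval if its transition maps there are equivalences. It is \emph{left constant at} $v$ if it is constant on $(v-\epsilon,v]$ for some $\epsilon>0$.

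\begin{defn}
A \emph{reparametrization} is a non-decreasing map $\phi:\Q\to\Q$ with $\phi(s+1)=\phi(s)+1$, such that $(0,1]$ is a finite union of intervals $(a,b]$ with rational endpoints on each of which $\phi$ is affine. We specify reparametrizations by their values on $(0,1]$.
\end{defn}

Precomposition with $\phi$ preserves $\cT$, since $\phi$ is left continuous. It commutes with colimits and with the translation action of the ordered group $\Z$, so it is $\D(\Theta)$-linear. By \eqref{eq:split} we obtain an $\cA(X,D')$-linear functor
$$\phi^*:\cA\rr\cA,\qquad(\phi^*M)_s=M_{\phi(s)}.$$
Inequalities $\phi\le\psi$ give natural maps $\phi^*\to\psi^*$, compatibly with composition. The inequality $s-a\le s$ gives $\tau_{aZ}$. The functor $\phi^*$ preserves finite objects, because $\phi^*k_{(a,\infty)}=k_{(a',\infty)}$ for some $a'\in\Q$.

\begin{lem}\label{lem:repar}
Let $M\in\cP$. Suppose that $M$ is left constant at every value which $\phi$ takes on an interval of positive length. Then $\phi^*M\in\cP$.
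\end{lem}
\begin{proof}
First let $\phi$ be strictly increasing, with all slopes at least $\mu$, where $0<\mu\le1$. Then $\phi(s-\epsilon)\le\phi(s)-\mu\epsilon$. So $\tau_{\epsilon D}$ on $\phi^*M$ factors through the map $\phi^*(M(-\mu\epsilon D))\to\phi^*M$, and Lemma \ref{lem:crit} applies.

In general, there are finitely many values $v$ modulo $\Z$ as in the statement. Choose $\epsilon$ so that the intervals $(v-\epsilon,v]$ are disjoint and $M$ is constant on them. The preimage of $(v-\epsilon,v]$ is an interval $(a,b]$. On it, replace $\phi$ by its minimum with the increasing affine bijection $(a,b]\to(v-\epsilon,v]$. This gives a strictly increasing reparametrization $\psi\le\phi$ with $\psi^*M\simeq\phi^*M$.
\end{proof}

\subsection{Approximation along one divisor}
Lemma \ref{lem:crit} moves the weights along all the $D_i$ at once. For an induction on $r$, we need to move only the weight along $Z$.

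\begin{prop}\label{prop:approx}
Let $M\in\cP$ and $\epsilon>0$. Then $\tau_{\epsilon Z}:M(-\epsilon Z)\to M$ factors through an object $G\in\cP$ which is left constant at every point.
\end{prop}
\begin{proof}
Choose $n$ with $2/n\le\epsilon$, and put $\rho(s)=(\lceil ns\rceil-1)/n$. Let $\cF$ be the thick subcategory of finite objects which are constant on every interval $(\frac in,\frac{i+1}n]$. For any object $L$, write $L\langle\gamma\rangle=L(-\gamma D')$. The category $\cF$ is stable under these twists. Put
$$M_j=\rho^*\bigl(M(-\tfrac1{nj}Z)\bigr)\quad(j\ge1),\qquad N=M_1.$$
Since $s-\frac1n\le\rho(s)\le s$, the map $\tau_{\epsilon Z}$ factors as
$$M(-\epsilon Z)\rr N=M_1\rr M_2\rr\cdots\rr M.$$
The functor $\rho^*$ sends finite objects into $\cF$. So Lemma \ref{lem:crit} shows:
\begin{equation}\label{eq:small}
M_j\langle\gamma\rangle\to M_{j+1}\text{ factors through an object of }\cF\text{ for all }j\text{ and all }\gamma>0.
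\end{equation}

Put $\gamma_j=2^{-j}$. For $j\ge2$ we will construct:
\begin{enumerate}
\item[(a)] a factorization $N\langle\gamma_{j+1}\rangle\xrightarrow{a_j}V_j\to M_j$ of the natural map, with $V_j\in\cF$;
\item[(b)] a map $V_j\to V_{j+1}$ over $M_{j+1}$, with cofiber killed by $\gamma_jD'$, which is compatible over $M_{j+1}$ with the restrictions of $a_j$ and $a_{j+1}$ to $N\langle\gamma_j\rangle$.
\end{enumerate}
The object $V_2$ exists by \eqref{eq:small}. Given $V_j$, set
\begin{align*}
C&=\cofib(V_j\to M_j),&C'&=\cofib(V_j\to M_{j+1}),\\
Q&=\cofib(N\langle\gamma_j\rangle\to N\langle\gamma_{j+2}\rangle),&Q'&=\cofib(N\langle\gamma_{j+1}\rangle\to N).
\end{align*}
The factorization (a) gives a map $h:Q\to Q'\to C\to C'$. Since $\gamma_j-\gamma_{j+2}\ge\gamma_{j+1}$, the first arrow factors through $\tau_{\gamma_{j+2}D'}:Q\to Q(\gamma_{j+2}D')$. By naturality of $\tau$, the map $h$ therefore factors through $C\langle\gamma_{j+2}\rangle\to C'$. In $\cA/\cF$ this last map is isomorphic to $M_j\langle\gamma_{j+2}\rangle\to M_{j+1}$, which vanishes by \eqref{eq:small}. Hence $h$ factors through some $F\in\cF$.

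The object $Q$ is killed by $\gamma_jD'$. So $Q\to F$ lifts to
$$F'=\fib(F\to F(\gamma_jD')),$$
which lies in $\cF$ and is killed by $\gamma_jD'$. Define $V_{j+1}=F'\times_{C'}M_{j+1}$. There is a cofiber sequence $V_j\to V_{j+1}\to F'$, so $V_{j+1}\in\cF$. The map $h$ is part of a map of cofiber sequences
$$\bigl(N\langle\gamma_j\rangle\to N\langle\gamma_{j+2}\rangle\to Q\bigr)\rr\bigl(V_j\to M_{j+1}\to C'\bigr)$$
whose first component is the restriction of $a_j$. The factorization of $h$ through $F'$ factors this map through $(V_j\to V_{j+1}\to F')$. This gives $a_{j+1}$ and the compatibility in (b).

Let $G=\colim_jV_j$. As $N=\colim_jN\langle\gamma_j\rangle$, the map $N\to M$ factors through $G$. The object $G$ is constant on each $(\frac in,\frac{i+1}n]$, hence left constant at every point. For $l\ge j$ the cofiber of $V_j\to V_l$ is killed by $2\gamma_jD'$, so the cofiber of $V_j\to G$ is killed by $4\gamma_jD'$. Therefore $\tau_{4\gamma_jD}$ on $G$ factors through $V_j$. By Lemma \ref{lem:crit}, $G\in\cP$.
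\end{proof}

\section{Adding a boundary component}\label{sec:loc}
We keep the notation of Section \ref{sec:snc}, and let $i:Z\to X$ be the inclusion. A \emph{localizing invariant} is a functor $E$ from small dg categories to spectra which is invariant under idempotent completion and sends Verdier sequences to cofiber sequences. It is then additive on cofiber sequences of functors. Hochschild homology and non-connective $K$-theory are examples, and the Dennis trace is a natural map between them \cite{Kel,BGT}.

\begin{thm}\label{thm:loc}
For every localizing invariant $E$ there is a cofiber sequence
$$E(\Plog(Z,D'))\xrightarrow{\ i_*\ }E(\Plog(X,D'))\rr E(\Plog(X,D)),$$
whose second map is pullback. It is natural in $E$ and under restriction to open subsets of $X$. For $E=\HH_*$ it is a sequence of $\HH_*(\Plog(X,D'))$-modules.
\end{thm}

The proof uses the following thick subcategories of $\cP$:
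\begin{align*}
\cP^c&=\{M: M\text{ is left constant at }1\},&\cN&=\{M\in\cP^c:M_1=0\},\\
\cB&=\{M:M_s=0\text{ for }s\in(0,\tfrac12]\},&\cB^c&=\cB\cap\cP^c.
\end{align*}
By periodicity, a condition at $1$ is equivalent to the same condition at $0$. We first prove three lemmas.

\subsection{A swindle on the weights}
\begin{lem}\label{lem:swindle}
We have $E(\cN)=E(\cB)=E(\cB\cap\cN)=0$.
\end{lem}
\begin{proof}
For $0\le c\le1$, let $\phi_c$ be the reparametrization equal to $0$ on $(0,c]$ and to the identity on $(c,1]$. For $I=(a,b]\subset(0,1]$ and $M\in\cN$, put
$$\sigma_IM=\cofib(\phi_b^*M\to\phi_a^*M).$$
Since $M_0=0$, its value at $s\in(0,1]$ is $M_s$ if $s\in I$, and zero otherwise. By Lemma \ref{lem:repar}, $\sigma_I$ is an endofunctor of $\cN$. We have $\sigma_{(0,1]}\simeq\mathrm{id}$, and for $a<c<b$ there is a cofiber sequence
\begin{equation}\label{eq:halves}
\sigma_{(c,b]}\rr\sigma_{(a,b]}\rr\sigma_{(a,c]}.
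\end{equation}
The object $\sigma_IM$ is killed by $(b-a)Z$. Indeed, let $\psi$ be equal to $a$ on $I$ and to the identity on the rest of $(0,1]$. Then $s-(b-a)\le\psi(s)\le s$, so $\tau_{(b-a)Z}$ factors through $\psi^*\sigma_IM=0$.

Now sum over all dyadic intervals $I=(\frac j{2^n},\frac{j+1}{2^n}]\subset(0,1]$ with $n\ge0$:
$$S(M)=\bigoplus_I\sigma_IM\in\cA.$$
For each $\epsilon>0$, all but finitely many summands are killed by $\epsilon Z$. By Lemma \ref{lem:crit}, $S(M)$ is dualizable. It vanishes at every weight where $M$ vanishes, so $S$ is an endofunctor of $\cN$.

Let $S_\ell$ and $S_r$ be the sums over the left halves and the right halves of all dyadic intervals. Every dyadic interval except $(0,1]$ is a half of exactly one other, so $S\simeq\mathrm{id}\oplus S_\ell\oplus S_r$. On the other hand, summing \eqref{eq:halves} gives a cofiber sequence $S_r\to S\to S_\ell$. By additivity, the identity of $E(\cN)$ is null.

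The same functors preserve $\cB\cap\cN$. They also preserve the subcategory of $\cN$ of objects vanishing on $(\frac12,1]$, which is equivalent to $\cB$ by twisting with $\OO(\frac12Z)$. This gives the other two assertions.
\end{proof}

\subsection{Excision}
\begin{lem}\label{lem:exc}
The functor $\cP^c/\cB^c\to\cP/\cB$ is an equivalence after idempotent completion.
\end{lem}
\begin{proof}
For $\frac12\le c<1$, put $\epsilon=(1-c)/4$ and
$$\phi(s)=\begin{cases}s,&0<s\le c,\\ \max\{s-\epsilon,\ (s+c)/2\},&c<s\le1.\end{cases}$$
This reparametrization is strictly increasing, so $\phi^*$ preserves $\cP$. It maps $(c,1]$ into itself, satisfies $s-\epsilon\le\phi(s)\le s$, and equals $s-\epsilon$ on $(c+2\epsilon,1]$. Thus for every $M\in\cP$ the map $\tau_{\epsilon Z}$ factors as
\begin{equation}\label{eq:factor}
M(-\epsilon Z)\rr\phi^*M\rr M,
\end{equation}
where the first cofiber lies in $\cN$ and the second in $\cB$.

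\emph{Generation.} Consider the quotient of $\cP$ by the thick subcategory generated by $\cP^c$ and $\cB$. There $\tau_{\epsilon Z}$ is invertible by \eqref{eq:factor}, and zero by Proposition \ref{prop:approx}. So the quotient vanishes, and $\cP^c$ generates $\cP/\cB$ as a thick subcategory.

\emph{Full faithfulness.} By Verdier's criterion \cite[Proposition 10.2.6]{KS}, it suffices to show that every map $f:M\to B$ with $M\in\cP^c$ and $B\in\cB$ factors through $\cB^c$. Choose $c$ so that $M$ is constant on $(c,1]$. Then $\phi^*M\simeq M$, so $f$ factors through $u:\phi^*B\to B$. Note that $\phi^*B\in\cB$. It remains to show that $u$ vanishes in $\cB/\cB^c$.

Let $\eta(s)=\min\{s,\frac12\}$ on $(0,1]$, and put $L^\flat=\cofib(\eta^*L\to L)$ for $L\in\cA$. This object vanishes on $(0,\frac12]$, and its value at $s\in(\frac12,1]$ is $\cofib(L_{1/2}\to L_s)$. We have $L^\flat=L$ for $L\in\cB$. By Lemma \ref{lem:repar}, $L^\flat\in\cB$ whenever $L\in\cP$ is left constant at $\frac12$.

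This applies to $B(-\epsilon Z)$, which vanishes on $(\epsilon,\frac12+\epsilon]$. Applying $\flat$ to \eqref{eq:factor} for $B$ therefore gives maps in $\cB$
$$B(-\epsilon Z)^\flat\xrightarrow{\ v\ }\phi^*B\xrightarrow{\ u\ }B.$$
The map $v$ is an equivalence on $(c+2\epsilon,1]$, so it is invertible in $\cB/\cB^c$. The composite is $(\tau_{\epsilon Z})^\flat$. By Proposition \ref{prop:approx}, it factors through $G^\flat$ for some $G\in\cP$ which is left constant at every point. Then $G^\flat\in\cB^c$. Hence $u$ vanishes in $\cB/\cB^c$.
\end{proof}

\subsection{The left constant categories}
\begin{lem}\label{lem:const}
\begin{enumerate}
\item Pullback $\iota:\Plog(X,D')\to\cP^c$ induces an equivalence on $E$, with inverse induced by $M\mapsto M_1$.
\item There is a $\Plog(X,D')$-linear functor $\kappa:\Plog(Z,D')\to\cB^c$ which induces an equivalence on $E$ and satisfies $(\kappa V)_1\simeq i_*V$.
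\end{enumerate}
\end{lem}
\begin{proof}
(1) The object $\iota V=V\boxtimes k_{(0,\infty)}$ is constant on $(0,1]$ with value $V$. Let $M\in\cP^c$. For small $\epsilon$, the functor $(-)_1$ carries $\tau_{\epsilon D}$ on $M$ to $\tau_{\epsilon D'}$ on $M_1$. By Lemma \ref{lem:crit}, $M_1$ is dualizable. For $\chi(s)=\lceil s\rceil$ we have $\chi^*M\simeq\iota(M_1)$, and the cofiber of $M\to\chi^*M$ lies in $\cN$. The claim follows from additivity and Lemma \ref{lem:swindle}.

(2) Let $\cT^0\subset\cT$ be the $\D(\Theta)$-submodule of functors which vanish on each $(n,n+\frac12]$ and are constant on each $(n+\frac12,n+1]$. It contains
$$T=k_{(1/2,1]}=\cofib(k_{(1,\infty)}\to k_{(1/2,\infty)}).$$
Since $\Hom(k_{(a,\infty)},N)=\lim_{s>a}N(s)$, the $\D(\Theta)$-valued Hom from $T$ is, on $\cT^0$, restriction to $1+\Z$. This functor is conservative, preserves colimits, and is linear. It sends $T$ to the structure sheaf of $B\mathbb G_m\subset\Theta$, whose algebra structure is unique because it is a discrete quotient of the unit. By the Barr--Beck theorem, $\cT^0\simeq\D(B\mathbb G_m)$ as $\D(\Theta)$-modules.

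Let $\alpha$ be equal to $\frac12$ on $(0,1]$, and let $\beta(s)=\lceil2s\rceil/2$. Put $e=\cofib(\alpha^*\to\beta^*)$. This is a linear functor $\cT\to\cT^0$, and the natural map $\mathrm{id}\to\beta^*\to e$ is an equivalence on $\cT^0$. Base change of the inclusion and of $e$ gives $\cA(X,D')$-linear functors
$$\kappa:\cA(Z,D')\rr\cA,\qquad\lambda:\cA\rr\cA(Z,D')$$
with $\lambda\kappa\simeq\mathrm{id}$, $\kappa\lambda\simeq e$ and $(\kappa V)_1\simeq i_*V$.

Both preserve finite objects. For $\lambda$, this holds because $e(k_{(a,\infty)})$ is zero or an integer translate of $T$. For $\kappa$, the finite objects of $\cA(Z,D')$ are generated by the $i^*V$ with $V$ finite, and $\kappa i^*V=V\boxtimes T$. By Lemma \ref{lem:crit}, $\kappa$ sends dualizable objects into $\cB^c$.

An object $B\in\cB^c$ is left constant at $\frac12$ and at $1$. So $\lambda$ carries $\tau_{\epsilon Z}$ on $B$ to an equivalence for small $\epsilon$, and Lemma \ref{lem:crit} shows that $\lambda B$ is dualizable. Finally, the cofiber of $B\to\kappa\lambda B$ lies in $\cB\cap\cN$. We conclude as in (1).
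\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}
\begin{proof}[Proof of Theorem \ref{thm:loc}]
Lemmas \ref{lem:swindle} and \ref{lem:exc} give $E(\cP)\simeq E(\cP/\cB)\simeq E(\cP^c/\cB^c)$. We obtain a cofiber sequence
$$E(\cB^c)\rr E(\cP^c)\rr E(\cP),$$
whose first two terms are identified by Lemma \ref{lem:const}. The subcategories, quotients and functors defining this sequence are $\Plog(X,D')$-linear and compatible with restriction to open subsets. This gives the remaining assertions, since $\HH_*$ is symmetric monoidal.
\end{proof}

\begin{cor}\label{cor:K}
Let $(X,D)$ be an snc pair and $U=X\setminus D$.
\begin{enumerate}
\item The presheaf $W\mapsto E(\Plog(W,D|_W))$ on $X$ satisfies Zariski Mayer--Vietoris.
\item Restriction gives $K(\Plog(X,D))\simeq K(U)$. For $r\ge1$, it identifies the sequence of Theorem \ref{thm:loc} with Quillen's localization sequence for $Z\setminus D'\subset X\setminus D'$.
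\end{enumerate}
\end{cor}
\begin{proof}
We use induction on $r$. For $r=0$, part (1) follows from the localization and excision theorems of Thomason--Trobaugh \cite{TT}, and (2) is trivial. Theorem \ref{thm:loc} gives the induction step for (1).

For (2), put $U'=X\setminus D'$ and $Z'=Z\cap U'$. The functor $M\mapsto M_1|_{U'}$ maps the sequence $\cB^c\to\cP^c\to\cP^c/\cB^c$ to
$$\Perf_{Z'}(U')\rr\Perf(U')\rr\Perf(U),$$
and on the third terms it is restriction to $U$. On the middle terms it is a $K$-equivalence by Lemma \ref{lem:const}(1) and induction. On the first terms it is a $K$-equivalence by Lemma \ref{lem:const}(2), induction, and the d\'evissage equivalence $i_*:K(Z')\simeq K(\Perf_{Z'}(U'))$.
\end{proof}

\section{Hochschild homology and cohomology}\label{sec:HH}
In this section, we prove part (1) of Theorem \ref{thm:main}. Until the last subsection, $(X,D)$ is an snc pair and $\delta$ is the closed immersion $X\to X\times_{\Theta^r}X$. Thus $\cH_X=\delta^*\delta_*\OO_X$ and $\HH^*_{\log}(X)=\End(\delta_*\OO_X)$.

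\subsection{The diagonal}
Let $\cE$ be a presentably symmetric monoidal dg category. Let $\mu:\cE\otimes_k\cE\to\cE$ be the multiplication, with right adjoint $\mu^R$, and set
$$H(\cE)=\mu\mu^R(\mathbf 1)\in\cE.$$
A colimit-preserving symmetric monoidal functor $F:\cE\to\cE'$ gives by adjunction a map $FH(\cE)\to H(\cE')$, functorially in $F$. If $\cE=\mathrm{Ind}\,\cC$ with $\cC$ small and rigid, then $\cE$ is self-dual, with coevaluation $\mu^R(\mathbf 1)$ and evaluation $\Hom(\mathbf 1,\mu(-))$ \cite[Chapter 1, Section 9]{GaRo}. Taking the trace of the identity gives
\begin{equation}\label{eq:trace}
\HH_*(\cC)\simeq\Hom(\mathbf 1,H(\mathrm{Ind}\,\cC)),
\end{equation}
naturally in $\cC$.

Let $\Delta$ be the diagonal of $\rt X$ over $k$.

\begin{prop}[cf.\ \cite{Vai}]\label{prop:H}
There are equivalences
$$H(\cA)\simeq\Delta^*\Delta_*\m\simeq\m\otimes\pi^*\cH_X,$$
compatible with restriction to open subsets of $X$. There is also an equivalence of algebras $\End(\delta_*\OO_X)\simeq\End(\Delta_*\m)$.
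\end{prop}
\begin{proof}
The category $\cA\otimes_k\cA$ is the tensor ideal of $\D(\rt X\times\rt X)$ generated by $\m\boxtimes\m$, and $\mu=\Delta^*$. By the projection formula, $\Delta_*$ maps $\cA$ into this ideal. So $\mu^R=\Delta_*$, which gives the first equivalence.

Factor $\Delta$ as
$$\rt X\xrightarrow{\ \delta_\infty\ }\rt X\times_{\Theta^r_\infty}\rt X\xrightarrow{\ h\ }\rt X\times\rt X.$$
The map $h$ is a flat base change of the diagonal of $\Theta_\infty^r$. That diagonal is affine, defined by the algebra $k[Q]$ for the cone
$$Q=\{(a,b)\in\Q^r\times\Q^r:a+b\ge0\}\supset\Q_{\ge0}^{2r}.$$
By Lemma \ref{lem:convex}, $(\m\boxtimes\m)\otimes h_*\OO$ is an idempotent algebra in $\cA\otimes_k\cA$. Hence $h^*h_*N\to N$ is an equivalence whenever $h_*N$ lies in $\cA\otimes_k\cA$. This applies to $N=\delta_{\infty*}\m$.

The map $\delta_\infty$ is the base change of $\delta$ along the flat map $\Theta_\infty^r\to\Theta^r$, and $\m$ is pulled back from $\Theta_\infty^r$. So $\delta_{\infty*}\m$ is obtained from $\delta_*\OO_X$ by pulling back and tensoring with $\m$. Therefore
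$$\Delta^*\Delta_*\m\simeq\delta_\infty^*\delta_{\infty*}\m\simeq\m\otimes\pi^*\cH_X.$$
The same functors give algebra maps
$$\End(\delta_*\OO_X)\rr\End(\delta_{\infty*}\m)\rr\End(\Delta_*\m).$$
The second is an equivalence since $h^*h_*N\simeq N$. By adjunction, the first is the map $\Hom(\cH_X,\OO_X)\to\Hom(\m\otimes\pi^*\cH_X,\m)$. This is an equivalence by Proposition \ref{prop:basic}, as $\cH_X$ is perfect.
\end{proof}

\subsection{Hochschild cohomology}
\begin{thm}\label{thm:coh}
There is an equivalence of algebras $\HH^*(\Plog(X,D))\simeq\HH^*_{\log}(X,D)$.
\end{thm}
\begin{proof}
Let $J:\cP\to\cA$ be the inclusion, and let $a=\m\otimes-:\Perf(\rt X)\to\cP$. We claim that $J$ is the $k$-linear left Kan extension of $Ja$ along $a$.

For $M\in\cP$, the right $\Perf(\rt X)$-module $F\mapsto\Hom(aF,M)$ corresponds to the object
$$\widehat M=\underline{\Hom}(\m,M)\in\D(\rt X)=\mathrm{Ind}\,\Perf(\rt X).$$
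The colimit-preserving extension of $Ja$ is $\m\otimes-$, so the value of the Kan extension at $M$ is $\m\otimes\widehat M$. The fiber of $M\to\widehat M$ is an $\OO/\m$-module, so it vanishes after tensoring with $\m$. Hence the evaluation map $\m\otimes\widehat M\to M$ is an equivalence. This proves the claim.

Since $J$ is fully faithful, we obtain equivalences of algebras
$$\HH^*(\cP)=\End(\mathrm{id}_\cP)\simeq\End(J)\simeq\End(Ja).$$
The category of $k$-linear exact functors $\Perf(\rt X)\to\D(\rt X)$ is equivalent to $\D(\rt X\times\rt X)$, and the kernel of $Ja$ is $\Delta_*\m$. Thus $\End(Ja)\simeq\End(\Delta_*\m)$, and Proposition \ref{prop:H} finishes the proof.
\end{proof}

\subsection{Hochschild homology}
The inclusion $J$ extends to a colimit-preserving symmetric monoidal functor $\mathrm{Ind}\,\cP\to\cA$. By \eqref{eq:trace} and Propositions \ref{prop:H} and \ref{prop:basic}, it gives a map
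$$c:\HH_*(\cP)\rr\Hom_\cA(\m,H(\cA))\simeq\RG(X,\cH_X)=\HH_*^{\log}(X,D).$$
This map is natural under restriction to open subsets. Over $U=X\setminus D$ it is the usual equivalence.

\begin{thm}\label{thm:hom}
The map $c$ is an equivalence.
\end{thm}
\begin{proof}
Both sides satisfy Zariski Mayer--Vietoris, the source by Corollary \ref{cor:K}. Since $X$ is quasi-compact and separated, we may assume that it is affine and that each $D_j$ has a global equation. Then $U$ is affine. The homology of the target of $c$ is the module $\Omega^*_X(\log D)$ of global log forms, and restriction embeds it in $\Omega^*_U$. For the rest of the proof, $\HH_*$ denotes homology groups. By naturality of $c$, it suffices to prove the following statement.

\begin{quote}
$(*)$ The restriction map $\res:\HH_*(\Plog(X,D))\to\HH_*(U)=\Omega_U^*$ is injective, with image $\Omega_X^*(\log D)$.
\end{quote}

Note that $\res$ is a ring map. We use induction on $r$, the case $r=0$ being the Hochschild--Kostant--Rosenberg theorem. By induction,
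$$R:=\HH_*(\Plog(X,D'))=\Omega_X^*(\log D'),\qquad\overline R:=\HH_*(\Plog(Z,D'))=\Omega_Z^*(\log D').$$
The map $i^*:R\to\overline R$ is restriction of forms, as one checks away from $D'$. In particular, it is surjective. Theorem \ref{thm:loc} gives an exact sequence of graded $R$-modules
$$R\rr\HH_*(\cP)\xrightarrow{\ \partial\ }\overline R,$$
in which $\partial$ has degree $-1$.

Let $x$ be an equation of $Z$. By Corollary \ref{cor:K}, the class of the unit $x$ in $K_1(U)$ lifts to $K_1(\cP)$. The boundary of this lift in $K_0(\Plog(Z,D'))\simeq K_0(Z\setminus D')$ is, up to sign, the class of the unit object. Applying the Dennis trace and adjusting the sign, we obtain a class $\theta\in\HH_1(\cP)$ with
$$\res(\theta)=d\log x,\qquad\partial\theta=\pm1.$$

Let $y\in\HH_*(\cP)$ be homogeneous. Since $i^*$ is surjective, there is $b\in R$ with $\partial(b\theta)=\partial y$. By exactness, $y=a+b\theta$ for some $a\in R$, and
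$$\res(y)=a+b\wedge d\log x.$$
So the image of $\res$ is $R+R\wedge d\log x=\Omega_X^*(\log D)$.

Suppose that $\res(y)=0$. Taking the residue along $Z$ gives $i^*b=0$. Hence $\partial y=0$, and $y$ comes from $R$. As $R\to\Omega_U^*$ is injective, $y=0$. This proves $(*)$.
\end{proof}

\begin{rmk}
In the affine situation of the proof, $\res$ is injective and commutes with Connes' operator. So this operator on $\HH_*(\Plog(X,D))=\Omega_X^*(\log D)$ is the de Rham differential.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}}
We recall why the logarithmic invariants are unchanged by log blow-ups.

\begin{lem}[cf.\ \cite{HHL}]\label{lem:inv}
A log blow-up $f:X'\to X$ of log smooth varieties induces equivalences on $\HH_*^{\log}$ and $\HH^*_{\log}$.
\end{lem}
\begin{proof}
Let $\mathfrak A$ be the stack classifying a fine saturated log structure together with a coherent sheaf of ideals. It is \'etale over $\Log$. The universal log blow-up $\mathfrak A'$ is log \'etale over $k$, so it is also \'etale over $\Log$ \cite{Ols1}. The map $X\to\mathfrak A$ is smooth and $X'=X\times_{\mathfrak A}\mathfrak A'$. The derived self-intersection of a relative diagonal commutes with base change, so $\cH_{X'}\simeq f^*\cH_X$. Since $f_*\OO_{X'}=\OO_X$ and $\cH_X$ is perfect, the projection formula gives both assertions.
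\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (2)--(4) are Propositions \ref{prop:basic} and \ref{prop:blowup}. By Nizio{\l}'s theorem \cite{Niz}, a finite sequence of log blow-ups turns $X$ into a regular scheme with a Zariski log structure. The result is still log smooth over $k$, so it is an snc pair. By Proposition \ref{prop:blowup} and Lemma \ref{lem:inv}, these blow-ups change neither $\Plog(X)$ nor the logarithmic invariants. Part (1) now follows from Theorems \ref{thm:coh} and \ref{thm:hom}.
\end{proof}

\end{document}
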